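\documentclass[11pt, letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{open}[theorem]{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ent}{Ent}
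\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ind}[2]{\lvert #1 : #2 \rvert}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\HomExtSym}{\textsc{HomExtSym}}
\newcommand{\HomExtPerm}{\textsc{HomExtPerm}}
\newcommand{\Deck}{\textsc{BoundedDeck}}

\begin{document}
\title{Homomorphism Extension for Alternating Groups:\\ Exponential Index and the Threshold of Tractability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the \textsc{Homomorphism Extension} problem for actions of the alternating group: given $M\le A_n$ and a homomorphism $M\to S_m$, decide whether it extends to $A_n$. Wuu (2018) solved this problem in polynomial time when $M$ has index $\poly(n)$ and $m<2^{n-1}/\sqrt n$, and asked whether the general problem for permutation groups is NP-complete.

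Our main result relaxes both hypotheses. We find, count and enumerate the extensions in polynomial time (per item, for enumeration) whenever $M$ has index at most $2^{n/2}$ and $m\le 2^{n+(\log n)^{3/2}}$.

The unusual bound on $m$ has the right form. Assuming the Exponential Time Hypothesis, there is a constant $K$ such that no polynomial-time algorithm handles $m\le 2^{n+K(\log n)^{3/2}}$, even for $M=A_{n-1}$. Unconditionally, the problem is NP-complete for $M=A_{n-1}$ and $m\le(2+\epsilon)^n$. This answers Wuu's question.
\end{abstract}

\section{Introduction}

Let a subgroup $M$ of a permutation group $G$ act on a finite set. Is this action the restriction of an action of $G$? For $G=A_n$ and $M$ of index at most $2^{n/2}$, we locate the size of the set at which this question stops being tractable.

\subsection{Earlier work and the connection to list-decoding}

\textsc{Homomorphism Extension} was introduced by Wuu~\cite{Wuu}. It is the last step in the list-decoder of Babai, Black, and Wuu~\cite{BBW} for homomorphism codes with domain $A_n$, which first recovers homomorphisms on large subgroups and then extends them. Our subject is the extension problem itself.

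The closest earlier result is \cite[Theorem 1.9]{Wuu}. It gives a polynomial-time algorithm for $G=A_n$ and codomain $S_m$, provided $\ind{A_n}{M}\le\poly(n)$ and $m<2^{n-1}/\sqrt n$. The same paper treats bounded $G$, and the doubly exponential range $m>2^{1.7^{n^2}}$. We know of no later improvement of these results, and of no earlier hardness result for the problem.

\subsection{Definition and results}

Permutation groups are given by generators, and homomorphisms by their values on generators. Logarithms are to base $2$.

\begin{definition}[\cite{Wuu}]
\HomExtSym\\
\indent\textbf{Instance:} Groups $M\le G\le S_n$ and $\psi\in\Hom(M,S_m)$.\\
\indent\textbf{Solution:} $\varphi\in\Hom(G,S_m)$ with $\varphi|_M=\psi$.
\end{definition}

In \HomExtPerm, the codomain may be any given subgroup of $S_m$. Both decision problems belong to NP. ``Polynomial time'' means time $\poly(n,m)$.

\begin{theorem}[Main]\label{thm:main}
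For $G=A_n$, the decision and search problems for \HomExtSym{} can be solved in polynomial time if
\begin{enumerate}[(i)]
\item $\ind{A_n}{M}\le 2^{n/2}$, and
\item $m\le 2^{\,n+(\log n)^{3/2}}$.
\end{enumerate}
Condition (i) may be replaced by
\begin{enumerate}
\item[(i$'$)] $M\ge\Alt(T)$ for some $T\subseteq[n]$ with $|T|\ge 7n/8$.
\end{enumerate}
\end{theorem}

For large $n$, (i) implies (i$'$), and (i$'$) admits subgroups of index $n^{n/8-o(n)}$. The next result shows that (ii) is optimal up to the constant in front of $(\log n)^{3/2}$. The Exponential Time Hypothesis (ETH)~\cite{IP} implies that 3-SAT on $\nu$ variables cannot be solved in time $2^{o(\nu)}$.

\begin{theorem}[Hardness]\label{thm:hard}
Restrict \HomExtSym{} to $G=A_n$ and $M=A_{n-1}$.
\begin{enumerate}[(a)]
\item For every $\epsilon>0$, the decision problem is NP-complete on the instances with $m\le(2+\epsilon)^n$.
\item Assuming ETH, there is a constant $K$ such that it cannot be solved in polynomial time on the instances with $m\le2^{\,n+K(\log n)^{3/2}}$.
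\end{enumerate}
\end{theorem}

In particular \HomExtPerm{} is NP-complete, which settles \cite[Open Problem 1.6]{Wuu}.

Still smaller subgroups can be handled at the price of a smaller range for $m$.

\begin{theorem}[Small subgroups]\label{thm:small}
For $G=A_n$, \HomExtSym{} can be solved in polynomial time if $M\ge\Alt(T)$ for a set $T$ of size $t$, where $5\le t\le7n/8$ and $m<\binom n{\lceil t/2\rceil}$. Consequently, for each fixed $c>1$ it can be solved in polynomial time if $\ind{A_n}{M}\le c^n$ and $m\le2^{n/(5c)}$.
\end{theorem}

We do not claim that condition (i) is optimal.

\begin{open}
Is \HomExtSym{} solvable in polynomial time for $G=A_n$, $m\le 2^n$, and arbitrary $M$?
\end{open}

\subsection{Efficient enumeration}

Two extensions of $\psi$ are \defn{equivalent} if they are conjugate under $S_m$. We prove the algorithmic theorems in the following stronger form, which includes the counting and enumeration versions of Wuu's main theorem.

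\begin{theorem}[Main, counting and enumeration]\label{thm:enum}
Under the hypotheses of Theorem~\ref{thm:main} or of Theorem~\ref{thm:small}, one can list in polynomial time a representative of every equivalence class of extensions. The extensions can be counted in polynomial time and enumerated at polynomial cost per item.
\end{theorem}

\subsection{Methods}

Following~\cite{Wuu}, we look for the multiset of orbits of the unknown $A_n$-action. Its multiplicities satisfy a huge linear system. Suppose that every point stabilizer contains one alternating group that is much larger than the others it contains. Then the system is triangular, and Wuu's elimination solves it. That idea is reused in Lemma~\ref{lem:peel}.

The new case is that of stabilizers containing $\Alt(A)\times\Alt(B)$ for two large sets $A$ and $B$.\footnote{Such stabilizers occur at the top of the range of~\cite{Wuu} as well: for even $n$, the action on the splittings of $[n]$ into halves has degree $\frac12\binom n{n/2}<2^{n-1}/\sqrt n$. Our proof does not use \cite[Theorem 1.9]{Wuu}.} On these orbits, restriction to $\Alt(T)$ acts as a finite difference operator of order $n-|T|$, so it has a large kernel. We invert it by successive rounding, in the spirit of Babai's nearest-plane method~\cite{Babai}, using the fact that the multiplicities are integers and are small near $|A|=|B|$. Only the orbits with $|A|$ very close to $|B|$ escape this argument. For them $A\cup B$ misses just $h=O(\sqrt{\log n})$ points, so there are few enough types to try every combination.

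The hardness proof shows that this exhaustive search cannot be avoided. We encode an NP-complete problem of size $2^{\Omega(h^2)}$ in permutation groups on the $h$ leftover points, at the cost of a factor $n^{O(h)}$ in $m$ (when $2^{h^2}\le n^{O(h)}$). The problem outgrows $n$ when $h$ is a large multiple of $\sqrt{\log n}$, which explains the exponent $3/2$. Restriction from degree $n$ to degree $n-1$ is the derivative in the theory of combinatorial species~\cite{BLL}, where antiderivatives are known not to be unique~\cite{Labelle}. We borrow Joyal's integration formula~\cite{Joyal} from that theory.

\section{Preliminaries}

\subsection{Group actions}

From now on $\Omega=[n]$ and $G=A_n$. Groups act on the right. For a $G$-set $X$, we write $G_z$ for the stabilizer of $z\in X$ and $X|_M$ for the restriction to $M$. Up to isomorphism, $X$ is a sum of coset spaces $L\backslash G$, with a well-defined multiplicity for each conjugacy class of subgroups $L$. We add and subtract $G$-sets accordingly.

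Let $Y$ be the $M$-set $[m]$ defined by $\psi$. An isomorphism $X|_M\cong Y$ transports the action on $X$ to an extension of $\psi$, and every extension arises in this way. This gives the following fact (cf.\ \cite[Section 4]{Wuu}).

\begin{fact}\label{fact:translate}
The equivalence classes of extensions of $\psi$ correspond bijectively to the isomorphism types of $G$-sets $X$ with $X|_M\cong Y$.
\end{fact}

The polynomial-time subroutines we use are collected in Section~\ref{sec:background}.

\subsection{Permutation groups}

For $\Delta\subseteq\Omega$, the groups $\Sym(\Delta)$ and $\Alt(\Delta)$ fix the complement of $\Delta$ pointwise. If $\Delta$ is invariant under $g$, then $g^\Delta$ is the restriction of $g$ to $\Delta$.

\begin{definition}[Components]
A \defn{component} of $L\le S_n$ is a maximal set $\Delta$ with $|\Delta|\ge3$ and $\Alt(\Delta)\le L$. It is \defn{large} if $|\Delta|>n/4$.
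\end{definition}

If two sets of at least three points intersect, their alternating groups generate the alternating group of the union. So components are disjoint, and a $3$-cycle belongs to $L$ exactly when it is supported in a component. This has three consequences.

\begin{fact}\label{fact:comp}
The components of $L$ are permuted by $L$. They can be found in polynomial time by testing all $3$-cycles. The components of $L\cap\Alt(T)$ are those sets $\Delta\cap T$, with $\Delta$ a component of $L$, that have at least three points.
\end{fact}

We use one deep result.

\begin{theorem}[Pyber~\cite{Pyber}]\label{thm:pyber}
The group $S_h$ has at most $24^{(1/6+o(1))h^2}$ subgroups.
\end{theorem}

\subsection{Binomial estimates}

Let $\Ent$ denote Shannon entropy. If $n_1+\dots+n_q=n$, then
\begin{equation}\label{eq:ent}
(n+1)^{-q+1}\,2^{\,n\Ent(n_1/n,\dots,n_q/n)}\le\frac{n!}{n_1!\cdots n_q!}\le2^{\,n\Ent(n_1/n,\dots,n_q/n)}.
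\end{equation}
The inequality $\Ent(p,1-p)\ge4p(1-p)$ and Hoeffding's inequality give, respectively,
\begin{equation}\label{eq:binom}
\pi_s(a):=2^{-s}\binom sa\ge\frac{2^{-(2a-s)^2/s}}{s+1},
\qquad
\binom di\le2^de^{-(2i-d)^2/(2d)}.
\end{equation}

\section{Subgroups of exponential index}

Subgroups of small index in $A_n$ contain large alternating groups. See \cite[Theorem 5.2A]{DM} for the classical range, and Pago~\cite{Pago} for related results at exponential index. We need the precise constant, so we include a proof. Its first half is Bochert's argument (cf.\ \cite[Section 3.3]{DM}).

\begin{lemma}\label{lem:comp}
Fix $0<\beta<1$ and $1<c<1/\beta$. For all large $n$, every $L\le A_n$ of index at most $c^n$ has a component with more than $\beta n$ points.
\end{lemma}

\begin{proof}
Let $U$ be the set of points in no component. Let $\Sigma$ be a set of maximum size with $L\cap\Sym(\Sigma)=1$. Then $|\Sigma|!\le\ind{S_n}L\le2c^n$, so $|\Sigma|=o(n)$.

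Suppose some $g\in L\cap\Sym(U\setminus\Sigma)$ moves a point $\alpha$. By the choice of $\Sigma$, there is a nontrivial $f\in L\cap\Sym(\Sigma\cup\{\alpha\})$, and $f$ must move $\alpha$. The supports of $f$ and $g$ meet only in $\alpha$, so their commutator is a $3$-cycle moving $\alpha$. This contradicts $\alpha\in U$. Hence $L\cap\Sym(U\setminus\Sigma)=1$, and $|U|\le2|\Sigma|=o(n)$.

Now assume that all components have at most $\beta n$ points, and let $\mu_j$ of them have size $j$. Then
\[
|L|\le|U|!\prod_{j\ge3}\mu_j!\,(j!)^{\mu_j}.
\]
Fix $\gamma$ with $\beta<\gamma<1/c$. For large $n$ and $3\le j\le\beta n$ we have $(en)^{1/j}j\le\gamma n$. Indeed, the left side is $O(n^{5/6})$ for $j\le\sqrt n$ and is $(1+o(1))j$ otherwise. From $j!\le ej(j/e)^j$ and $j\mu_j\le n$ we obtain
\[
\mu_j!\,(j!)^{\mu_j}\le\bigl(en(j/e)^j\bigr)^{\mu_j}\le(\gamma n/e)^{j\mu_j}.
\]
Also $|U|!\le(\gamma n/e)^{|U|}$. So $|L|\le(\gamma n/e)^n\le\gamma^nn!$, which contradicts $\ind{S_n}L\le2c^n$ for large $n$.
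\end{proof}

\begin{corollary}\label{cor:giant}
Let $n$ be large and $\ind GL\le1.99^n$. Then $L$ has a component $B$ with $|B|>n/2$ and $\binom n{|B|}\le\ind GL$. If $\ind GL\le2^{n/2}$, then $|B|\ge7n/8$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:comp} with $\beta=1/2$. The component $B$ is $L$-invariant, and $G$ is transitive on sets of size $|B|$. The last assertion follows from~\eqref{eq:ent} and $\Ent(1/8,7/8)>0.54$.
\end{proof}

\begin{lemma}\label{lem:two}
Let $n$ be large and $\ind GL\le2.1^n$.
\begin{enumerate}[(a)]
\item $L$ has a component with more than $0.45n$ points.
\item If $A$ and $B$ are distinct large components of $L$, then $h=n-|A|-|B|<n/20$. In particular, $L$ has at most two large components.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Lemma~\ref{lem:comp}. For (b), there are at most three large components, so a subgroup of index at most $6$ in $L$ preserves both $A$ and $B$. Hence $n!/(|A|!\,|B|!\,h!)\le6\cdot2.1^n$.

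Suppose $h\ge n/20$. Then $(|A|,|B|,h)/n$ lies in the triangle with vertices $(\frac14,\frac14,\frac12)$, $(\frac14,\frac7{10},\frac1{20})$ and $(\frac7{10},\frac14,\frac1{20})$. The entropy exceeds $1.076$ at each vertex, hence on the whole triangle by concavity. Since $2^{1.076}>2.1$, this contradicts~\eqref{eq:ent}.
\end{proof}

\section{Orbits with two large components}\label{sec:two}

In this section $n$ is large, and we fix the following data:
\[
T\subseteq\Omega,\quad k=n-|T|\le n/8,\quad M_0=\Alt(T),\quad F=2^{(\log n)^{3/2}},\quad m\le2^nF,\quad d_0=\lceil(\log n)^2\rceil.
\]
Lemma~\ref{lem:two} applies to all stabilizers in a $G$-set of size at most $m$.

\begin{definition}[Balanced]
A subgroup of $G$ is \defn{balanced} if it has exactly two large components and their sizes differ by at most $d_0$. An orbit is balanced if its stabilizers are.
\end{definition}

We show how to list the possibilities for the balanced orbits, and how to compute the other orbits with two large components.

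\subsection{Balanced orbits}

\begin{lemma}\label{lem:balanced}
In time $\poly(n,m)$ one can construct a list of $G$-sets that includes, up to isomorphism, every $G$-set of size at most $m$ all of whose orbits are balanced.
\end{lemma}

\begin{proof}
Let $L$ be balanced of index at most $m$, with large components $A$ and $B$. Put $s=|A|+|B|$ and $h=n-s<n/20$. Since $L$ preserves $\{A,B\}$ and $d_0^2\le s$, estimate~\eqref{eq:binom} gives
\begin{equation}\label{eq:bal}
\ind GL\ge\frac12\binom nh\binom s{|A|}\ge\Bigl(\frac n{2h}\Bigr)^h\frac{2^n}{4(n+1)},
\end{equation}
where $(n/2h)^h$ is read as $1$ for $h=0$. If $m<2^n/(4(n+1))$, no such $L$ exists, and the list consists of the empty $G$-set. So assume $m\ge2^n/(4(n+1))$.

By~\eqref{eq:bal}, a $G$-set of size at most $m$ has at most $4(n+1)F$ balanced orbits, and $(n/2h)^h\le4(n+1)F$. The function $(n/2h)^h$ increases on $[0,n/20]$. At $h=1.1\sqrt{\log n}$ its logarithm is $(1.1-o(1))(\log n)^{3/2}$. Hence $h<1.1\sqrt{\log n}$.

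There are $(\log n)^{O(1)}$ choices for $|A|$ and $|B|$. For each choice, after conjugating in $G$, we may take $A$ and $B$ to be fixed sets. Then $L$ lies between $\Alt(A)\times\Alt(B)$ and the stabilizer of $\{A,B\}$ in $S_n$. The quotient of the second group by the first embeds in $(S_2\wr S_2)\times S_h\le S_{h+4}$.

Since $1.1^2\cdot\frac16\log24<0.93$, Theorem~\ref{thm:pyber} leaves at most $n^{0.95}$ possibilities for $L$ in total. The quotients have order $n^{o(1)}$, so their subgroups can be listed in time $\poly(n)$ by adjoining one element at a time. Finally, there are at most
\[
\bigl(4(n+1)F+1\bigr)^{n^{0.95}}=2^{o(n)}\le m
\]
ways to assign multiplicities. We construct the resulting $G$-sets that have size at most $m$.
\end{proof}

\subsection{Restriction is a convolution}

\begin{definition}[Flags, cores, types]
Let $\Gamma$ be $\Omega$ or $T$, and let $X$ be an $\Alt(\Gamma)$-set. A \defn{flag} of $X$ is a triple $(z,A,B)$, where $z\in X$ and $A,B$ are distinct large components of the stabilizer of $z$. (In both cases, large means larger than $n/4$.) The \defn{remainder} of the flag is $R=\Gamma\setminus(A\cup B)$. Its \defn{core} is
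\[
C=\{(\sgn g^A,\ \sgn g^B,\ g^R):g\in\Alt(\Gamma)\text{ fixes }(z,A,B)\}\le\{\pm1\}^2\times\Sym(R).
\]
The \defn{degree} of $C$ is $|R|$. We identify cores that differ by a relabeling of $R$. The \defn{type} of the flag is $(C,|A|)$.
\end{definition}

The group $\Alt(\Gamma)$ acts on flags and preserves types. The stabilizer of a flag contains $\Alt(A)\times\Alt(B)$, so it is the full preimage of the core in $\Sym(A)\times\Sym(B)\times\Sym(R)$. It is normalized by a transposition in $\Sym(A)$. For $\Gamma=\Omega$, the type $(C,a)$ therefore determines this stabilizer up to conjugacy in $G$, and not merely in $S_n$. We call it $L(C,a)$.

Fix a $G$-set $X$ of size at most $m$ and a core $C$ of degree $h\le n/20$. Put $s=n-h$ and
\[
I=\{a\in\ZZ:n/4<a<s-n/4\}.
\]
Let $x(a)$ be the number of $G$-orbits of flags of $X$ of type $(C,a)$. Let $y(a)$ be the number of $M_0$-orbits of flags of $X|_{M_0}$ of type $(C,a)$.

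\begin{lemma}[Convolution]\label{lem:conv}
Suppose that no flag of $X$ has a remainder of more than $h$ points. Then
\[
y(a)=\sum_{j=0}^k\binom kj\,x(a+j)\qquad\text{whenever }a,\ a+k\in I.
\]
\end{lemma}

\begin{proof}
Let $S=\Omega\setminus T$. By Fact~\ref{fact:comp}, the flags of $X|_{M_0}$ correspond, $M_0$-equivariantly, to those flags $(z,A,B)$ of $X$ for which $A\cap T$ and $B\cap T$ are large. The new remainder is $R\cap T$. It has $h$ points if and only if $|R|=h$ and $S\subseteq A\cup B$.

Consider a flag with $S\subseteq A\cup B$. Let $g\in G$ satisfy $S\cap A^g=S\cap A$ and $S\cap B^g=S\cap B$. Since $|A|,|B|\ge k+2$, some $f\in\Alt(A)\times\Alt(B)$ agrees with $g^{-1}$ on $S$. Then $fg\in M_0$, and $fg$ takes the flag to the same place as $g$ does.

Applying this to the elements $g$ that fix the flag, we see that the core does not change on restriction to $M_0$. Applying it to general $g$, we see that, for each $S_1\subseteq S$, the flags in one $G$-orbit with $S\cap A=S_1$ and $S\cap B=S\setminus S_1$ form a single $M_0$-orbit. Such flags exist, because $G$ is transitive on ordered partitions $(A,B,R)$ with given sizes. Different sets $S_1$ give different $M_0$-orbits.

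A $G$-orbit of type $(C,a+j)$ thus contributes one $M_0$-orbit of type $(C,a)$ for each $S_1$ of size $j$. The condition $a,a+k\in I$ says exactly that $A\cap T$ and $B\cap T$ are then large.
\end{proof}

By Lemma~\ref{lem:two}, $X$ has at most $2m$ flags. An orbit of type $(C,a)$ has at least $\binom nh\binom sa$ elements. Since $\binom nh\ge2^h$, we obtain the size bound
\begin{equation}\label{eq:mass}
\sum_{a\in I}x(a)\,\pi_s(a)\le\frac{2m}{2^s\binom nh}\le2F.
\end{equation}

\subsection{Inverting the convolution}

For $\xi:I\to\ZZ$, write $\nabla_r\xi(a)=\xi(a+r)-\xi(a)$ and $\nabla=\nabla_1$. Differences are defined wherever all their arguments lie in $I$.

\begin{lemma}[Successive rounding]\label{lem:round}
Let $\xi:I\to\ZZ$. Suppose that for each $0\le d<k$ we know $r_d\in\{1,3\}$ and $a_d$ such that $a_d,\ a_d+r_dd\in I$ and
\[
|\nabla_{r_d}^d\xi(a_d)|<r_d^d/2.
\]
Then $\xi$ can be computed from $\nabla^k\xi$ in polynomial time.
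\end{lemma}

\begin{proof}
We compute $\eta=\nabla^d\xi$ for $d=k-1,\dots,0$ in turn. Write $r=r_d$. From $\nabla\eta$ we know every difference $\eta(a)-\eta(a_d)$, so it suffices to find $\eta(a_d)$. If $\sigma$ is the unit shift, then $\nabla_r^d=(1+\sigma+\dots+\sigma^{r-1})^d\,\nabla^d$. The coefficients of the first factor sum to $r^d$. Hence
\[
\nabla_r^d\xi(a_d)=r^d\eta(a_d)+\kappa
\]
for a known integer $\kappa$. By hypothesis, $\eta(a_d)$ is the integer nearest to $-\kappa/r^d$.
\end{proof}

\begin{proposition}\label{prop:invert}
Suppose that $X$ has no balanced orbit and no flag with a remainder of more than $h$ points. Then $x$ can be computed from $y$ in polynomial time.
\end{proposition}

\begin{proof}
Put $\xi(a)=(-1)^ax(a)$. Lemma~\ref{lem:conv} gives $\nabla^k\xi(a)=(-1)^{a+k}y(a)$. We apply Lemma~\ref{lem:round} with
\[
r_d=\begin{cases}1&\text{if }d<d_0,\\3&\text{if }d\ge d_0,\end{cases}
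\qquad a_d=\Bigl\lfloor\frac{s-r_dd}2\Bigr\rfloor.
\]
The arguments involved lie within $(3d+1)/2$ of $s/2$. They belong to $I$ because $s\ge0.95n$ and $d<n/8$.

If $d<d_0$, each argument $a$ satisfies $|2a-s|\le d+1\le d_0$. There are no balanced orbits, so $x(a)=0$. Hence $\nabla^d\xi(a_d)=0$.

Let $d\ge d_0$. For $0\le i\le d$, put $j=|2i-d|$. Then $|2(a_d+3i)-s|\le3j+1$, and $6j+1\le s$. By~\eqref{eq:binom} and $d/s\le5/38$,
\[
\frac{\binom di}{\pi_s(a_d+3i)}
\le2(n+1)\,2^d\exp\Bigl(\frac{j^2}d\Bigl(\frac{9d\ln2}s-\frac12\Bigr)\Bigr)
\le2(n+1)\,2^de^{0.33d}\le2(n+1)\,2.8^d.
\]
Together with~\eqref{eq:mass}, this yields
\[
|\nabla_3^d\xi(a_d)|\le\sum_{i=0}^d\binom di\,x(a_d+3i)\le4(n+1)F\cdot2.8^d<3^d/2.
\]
The last step holds for large $n$ because $d\ge(\log n)^2$ and $\log F=(\log n)^{3/2}$.
\end{proof}

\section{The extension algorithm}

We treat the remaining orbits and then prove Theorems~\ref{thm:main}, \ref{thm:small} and~\ref{thm:enum}. In all three, $m$ is bounded in terms of $n$. Finitely many values of $n$ can therefore be handled by exhaustive search, and we assume that $n$ is large.

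\subsection{The triangular case}

Here $T\subseteq\Omega$ is arbitrary, $k=n-|T|$, and $M_0=\Alt(T)$. Call $L\le G$ \defn{dominated} if it has a component $B$ such that $|B|-k$ is at least $3$ and exceeds the size of every other component. The following is a form of the elimination in \cite[Sections 3 and 5]{Wuu}.

\begin{lemma}[Peeling]\label{lem:peel}
A $G$-set $X$ with dominated stabilizers can be computed up to isomorphism from $X|_{M_0}$ in time $\poly(n,|X|)$.
\end{lemma}

\begin{proof}
For $z\in X$, let $B_z$ be the largest component of $G_z$. It is $G_z$-invariant. By Fact~\ref{fact:comp}, $B_z\cap T$ is the unique largest component of $(M_0)_z$, so we can compute it. Its size is at least $|B_z|-k$, with equality exactly when $\Omega\setminus T\subseteq B_z$. Equality holds at some point of each $G$-orbit.

Choose $z$ to minimize $|B_z\cap T|$. Then $B_z=(B_z\cap T)\cup(\Omega\setminus T)$ is known. Since $\Alt(B_z)$ is $k$-transitive, $G_z=\Alt(B_z)\,(M_0)_z$ is known as well. Record the orbit $G_z\backslash G$, subtract its restriction from $X|_{M_0}$, and repeat.
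\end{proof}

\subsection{Listing the classes of extensions}

Assume the hypotheses of Theorem~\ref{thm:main}. Let $T$ be the largest component of $M$. By Corollary~\ref{cor:giant} or by (i$'$), $|T|\ge7n/8$, so Section~\ref{sec:two} applies.

\paragraph{Algorithm.} For each $G$-set $X_0$ on the list of Lemma~\ref{lem:balanced}, perform the following \defn{run}.
\begin{enumerate}[1.]
\item Set $X=X_0$ and $Z=Y|_{M_0}-X_0|_{M_0}$.
\item For $h=\lfloor n/20\rfloor,\dots,1,0$, do the following.
\begin{enumerate}[(a)]
\item For each core $C$ of degree $h$ occurring in $Z$, compute $y$ from $Z$, and compute $x$ by the procedure of Proposition~\ref{prop:invert}.
\item For all these $C$ and all $a\in I$ with $a<(n-h)/2$, add $x(a)$ copies of $L(C,a)\backslash G$ to $X$, and subtract their restrictions from $Z$.
\end{enumerate}
\item Apply the procedure of Lemma~\ref{lem:peel} to $Z$, and add the result to $X$.
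\item Keep $X$ if $X|_M\cong Y$.
\end{enumerate}
A run is abandoned if a step is impossible, if a multiplicity is negative, or if $|X|$ would exceed $m$. At the end, isomorphic copies are removed.

\paragraph{Analysis.} Every output yields an extension, by Step 4. Conversely, let $X^*$ be a $G$-set with $X^*|_M\cong Y$. Consider the run in which $X_0$ is the union of the balanced orbits of $X^*$. We claim that at the start of round $h$ of Step 2:
\begin{itemize}
\item $X$ is isomorphic to a union of orbits of $X^*$, and $Z\cong(X^*-X)|_{M_0}$;
\item $X^*-X$ has no balanced orbit, and no flag with a remainder of more than $h$ points.
\end{itemize}
This holds initially by Lemma~\ref{lem:two}(b). In round $h$, Proposition~\ref{prop:invert} applies to $X^*-X$ and gives the correct $x$ for each core occurring in $Z$. For any other core of degree $h$ we have $y=0$. Then $x=0$ by Lemma~\ref{lem:conv}, since $x\ge0$ and $|I|>k$.

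If a stabilizer in $X^*-X$ has two large components, their sizes differ. Its point thus has exactly one flag with $|A|<|B|$, and the point and the flag have the same stabilizer. So Step 2(b) adds precisely the orbits whose flags have a remainder of $h$ points. This proves the claim.

After Step 2, every stabilizer in $X^*-X$ has exactly one large component $B$, and $|B|>0.45n$ by Lemma~\ref{lem:two}(a). Since $|B|-k>n/4$, the stabilizer is dominated. Step 3 therefore completes $X$ to a copy of $X^*$.

There are $\poly(n,m)$ runs. In each, $Z$ has $O(m)$ flags, so their cores have index $O(m)$ in $\{\pm1\}^2\times S_h$. Comparing cores is thus a conjugacy test for subgroups of index $O(m)$. This and all other steps take polynomial time by Proposition~\ref{prop:tools}. By Fact~\ref{fact:translate}, Theorem~\ref{thm:main} follows.

\begin{proof}[Proof of Theorem~\ref{thm:small}]
By~\eqref{eq:ent}, $m<\binom n{\lceil7n/16\rceil}<1.99^n$. Let $L\le G$ have index at most $m$. By Corollary~\ref{cor:giant}, it has a component $B$ whose complement has size $h<n/2$ with $\binom nh\le m$. Hence $h<t/2$, and $|B|-k=t-h>\max(h,2)$. So $L$ is dominated. Lemma~\ref{lem:peel}, applied to $Y|_{M_0}$, produces the only possible $X$, and we test whether $X|_M\cong Y$. A suitable $T$ can be found inside the largest component of $M$.

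For the second assertion, Lemma~\ref{lem:comp} lets us take $t=\lceil n/(2c)\rceil$. Then $\binom n{\lceil t/2\rceil}\ge2^{t/2}>2^{n/(5c)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:enum}]
Both algorithms list all classes of extensions. The extensions equivalent to $\varphi$ are its conjugates under $C_{S_m}(\psi(M))$. They correspond to the cosets of $C_{S_m}(\varphi(G))$ in that group (cf.\ \cite[Section 6]{Wuu}). Proposition~\ref{prop:tools}(d) counts and enumerates these cosets.
\end{proof}

\begin{remark}
Roney-Dougal and Tracey~\cite{RT} sharpened Theorem~\ref{thm:pyber} to $2^{h^2/16+o(h^2)}$. With their bound in Lemma~\ref{lem:balanced}, the same proof allows $m\le2^{n+c(\log n)^{3/2}}$ for any fixed $c<4$.
\end{remark}

\section{Hardness}

We prove Theorem~\ref{thm:hard} by way of an intermediate problem about small permutation groups.

\subsection{Cards and decks}

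In this section permutation groups are taken up to relabeling of their domains. Let $\cB_h$ be the free abelian group on the permutation groups of degree $h$. Inequalities in $\cB_h$ are coefficientwise, and $\|\cdot\|$ is the $\ell^1$-norm.

The \defn{card} of $H$ at a point $\rho$ is the stabilizer $H_\rho$, acting on the other $h-1$ points. The \defn{deck} $DH\in\cB_{h-1}$ is the sum of the cards of $H$, one for each orbit. We extend $D$ linearly, and set $D=0$ in degree $0$.

Let $H\cdot H'$ be the direct product acting on the disjoint union of the domains, and let $E_i$ be the symmetric group of degree $i\ge0$. Then $D(H\cdot H')=DH\cdot H'+H\cdot DH'$ and $DE_{i+1}=E_i$. A telescoping sum gives Joyal's formula~\cite{Joyal}:
\begin{equation}\label{eq:joyal}
D\Bigl(\sum_{i=0}^{h-1}(-1)^iE_{i+1}\cdot D^iJ\Bigr)=J\qquad(J\in\cB_{h-1}).
\end{equation}

\begin{definition}
\Deck\\
\indent\textbf{Instance:} An odd number $h$, and $u\in\cB_h$, $v\in\cB_{h-1}$ with $u\ge0$ and $0\le v\le Du$.\\
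\indent\textbf{Solution:} $p\in\cB_h$ with $0\le p\le u$ and $Dp=v$.
\end{definition}

\subsection{Reduction of \Deck{} to \HomExtSym}

\begin{proposition}\label{prop:lift}
Let $(h,u,v)$ be an instance of \Deck{} with $u\ne0$. Let $a\ge h+5$ and $n=h+2a$. One can construct, in time $\poly(n,m)$, an $A_{n-1}$-set $Y$ of size $m\le\|u\|\,n^h2^n$ that extends to $A_n$ if and only if the instance has a solution.
\end{proposition}

\begin{proof}
For $H$ of degree at most $h$, let $O(H)$, $P(H)$ and $Q(H)$ be the groups of even permutations in
\[
H\cdot E_a\cdot E_{a-1},\qquad H\cdot E_a\cdot E_a,\qquad H\cdot(S_a\wr S_2),
\]
respectively. Each has exactly two components with more than $h$ points, and it induces $H$ on the remaining points. So these groups are distinct for distinct letters or distinct $H$. Each is normalized by a transposition, so it defines a single conjugacy class in the alternating group of its degree. We use the same symbols for the coset spaces in that alternating group, and extend linearly.

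The stabilizers of the $A_{n-1}$-orbits on $L\backslash A_n$ are the cards of $L$, one for each orbit of $L$. Hence, for $H$ of degree $h$,
\begin{equation}\label{eq:PQ}
P(H)|_{A_{n-1}}=2\,O(H)+P(DH),\qquad Q(H)|_{A_{n-1}}=O(H)+Q(DH).
\end{equation}
Define
\[
Y=O(2u)+P(v)+Q(2Du-2v).
\]
The coset space $P(J)$ is twice as large as $Q(J)$. So $Y$ has the same size as the $A_n$-set $P(u)$, which is at most $\|u\|\,n!/(a!)^2\le\|u\|\,n^h2^n$. We construct $Y$ by Proposition~\ref{prop:tools}(b).

\medskip\noindent\emph{Claim. If every card of $L\le A_n$ has one of the forms $O(H)$, $P(J)$, $Q(J)$, then $L$ has the form $P(H)$ or $Q(H)$.}

By Fact~\ref{fact:comp}, $L$ has distinct components $A,B$ with $a-1\le|A|\le|B|$. The card at $\alpha\in A$ has the components $A\setminus\{\alpha\}$ and $B$. They have more than $h$ points each, and their sizes differ. So this card is some $O(H)$, and $|A|=|B|=a$. Let $R$ be the set of the other $h$ points. The stabilizer $L_0$ of $A$ in $L$ equals $L_\alpha\Alt(A)=P(H)$. If $L=L_0$, we are done.

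Otherwise some $\tau\in L$ exchanges $A$ and $B$. It normalizes $L_0$, and $\tau^2\in L_0$. So $\tau$ permutes the $H$-orbits on $R$ in cycles of length at most two. Since $h$ is odd, it preserves one of these orbits. Multiplying $\tau$ by an element of $L_0$, we may assume that it fixes a point $\rho\in R$. The card at $\rho$ then exchanges $A$ and $B$, so it is some $Q(J)$. It therefore contains an element that exchanges $A$ and $B$ and is trivial on $R$. This element and $L_0$ generate $L$, so $L=Q(H)$. The claim is proved.

\medskip
By the claim, any extension of $Y$ has the form $P(p)+Q(q)$ with $p,q\ge0$ in $\cB_h$. By~\eqref{eq:PQ}, such a sum restricts to $Y$ if and only if
\[
2p+q=2u,\qquad Dp=v,\qquad Dq=2Du-2v.
\]
The third equation follows from the first two. The first two are solvable with $p,q\ge0$ exactly when $Dp=v$ for some $0\le p\le u$.
\end{proof}

\subsection{Groups indexed by words}

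Let $r\ge2$. A \defn{word} is a sequence $w=(w_1,\dots,w_r)$ of letters $w_i=(w_{i1},\dots,w_{ir})\in\FF_2^r$. A \defn{line} in direction $i$ is a set of words obtained by fixing all letters except the $i$-th. We attach a group of degree $O(r)$ to each of the $2^{r^2}$ words, so that the words on a line share a card.

\begin{construction}[The group $H_w$]
Let $V=\FF_2^{2r}$, with basis $e_1,\dots,e_{2r}$. Form the following list of $14r$ nonzero vectors:
\begin{itemize}
\item $e_j$ for $1\le j\le2r$, once each;
\item $g_j=e_1+\dots+e_j$ for $1\le j\le2r$, twice each;
\item $f_j=e_j+\sum_{i=1}^rw_{ij}e_{r+i}$ for $1\le j\le r$, eight times each.
\end{itemize}
Take a pair of points for each entry of the list. A functional $\chi\in V^*$ acts by exchanging the points of exactly those pairs on whose vector it is nonzero. Add three more points, on which a cyclic group $C_3$ acts. This defines a permutation group $H_w=V^*\times C_3$ of odd degree $h=28r+3$.
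\end{construction}

All $H_w$ have order $3\cdot2^{2r}$ and have no fixed point. They contain no transposition, since a nonzero $\chi$ is nonzero on some $g_j$. The vector $e_{r+i}$ occurs just once in the list. Let $J(w,i)$ be the card at its pair. It has index $2$ in $H_w$.

\begin{lemma}\label{lem:cards}
The card $J(w,i)$ depends only on the line $\lambda$ through $w$ in direction $i$; call it $J_\lambda$. Distinct lines give distinct cards. For every word $w'$, the coefficient of $J_\lambda$ in $DH_{w'}$ is $1$ if $w'\in\lambda$, and $0$ otherwise. In particular, the groups $H_w$ are distinct.
\end{lemma}

\begin{proof}
The card at a pair with vector $e$ is $e^\perp\times C_3$. Its action on the pairs is determined by the images of the listed vectors in $V/\langle e\rangle$. For $e=e_{r+i}$ these images do not involve $w_i$. This proves the first assertion.

If $e$ occurs $\mu$ times in the list, the card has $2\mu-1$ fixed points. The card at the $C_3$-orbit has two. So a card of $H_{w'}$ that equals some $J_\lambda$ is taken at a vector occurring only once, which must be a basis vector $e_l$. It suffices to show that such a card determines $l$ and, when $l=r+i$, all letters of $w'$ except the $i$-th.

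The homomorphisms from the card to $\FF_2$ form the space $\bar V=V/\langle e_l\rangle$. Each orbit of size two gives such a homomorphism. So the card determines $\bar V$ together with the multiset of images of the listed vectors other than $e_l$.

The $\bar e_j$ with $j\ne l$ are distinct, the $\bar f_j$ are distinct, and at most two of the $\bar g_j$ coincide. A vector of $\bar V$ thus has multiplicity $n_1+2n_2+8n_3$, where $n_1\le1$, $n_2\le2$ and $n_3\le1$ count its occurrences in the three families. The multiplicity determines $n_1,n_2,n_3$. So we recover the basis $\{\bar e_j\}_{j\ne l}$, the multiset of the $\bar g_j$, and the set of the $\bar f_j$, so far without their indices.

The basis vector $\bar e_j$ appears in the expansions of exactly $2r+1-j$ of $\bar g_1,\dots,\bar g_{2r}$. This identifies $j$, and $l$ is the missing index. If $l=r+i$, then $\bar f_j$ is identified by its $\bar e_j$-coordinate. Its other coordinates are the entries $w'_{i'j}$ with $i'\ne i$.
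\end{proof}

Given a set $\cW$ of words and a set $\cT$ of lines, a \defn{transversal} is a subset of $\cW$ that meets each line of $\cT$ exactly once.

\begin{proposition}\label{prop:slack}
Suppose that every line of $\cT$ meets $\cW$. In time $\poly(|\cW|,h!)$ one can construct an instance $(h,u,v)$ of \Deck, with $\|u\|\le|\cW|(1+h\cdot h!)$, that has a solution if and only if a transversal exists.
\end{proposition}

\begin{proof}
Call the cards $J_\lambda$ with $\lambda\in\cT$ \defn{tight}. We use~\eqref{eq:joyal} to neutralize all other cards. For $w\in\cW$ write $DH_w=t_w+t'_w$, where $t_w$ collects the tight cards. Put
\[
b_w^-=\sum_{i\text{ even}}E_{i+1}\cdot D^it'_w,\qquad b_w^+=\sum_{i\text{ odd}}E_{i+1}\cdot D^it'_w.
\]
These elements are nonnegative, and $\|b_w^+\|+\|b_w^-\|\le h\cdot h!$. By~\eqref{eq:joyal},
\begin{equation}\label{eq:swap}
D(H_w+b_w^+)=t_w+Db_w^-.
\end{equation}
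Each group occurring in $b_w^\pm$ has a fixed point or a transposition, so it is not one of the $H_{w'}$.

Next, no tight card occurs in $Db_w^\pm$. Indeed, a group in $Db_w^\pm$ occurs in $E_i\cdot D^iJ$ for some $i\ge0$ and some non-tight card $J$ of $H_w$. There are three cases.
\begin{itemize}
\item If $i=0$, the group is $J$.
\item If $i=1$, it is a point stabilizer of $J$, acting on the whole domain of $J$. So it either equals $J$ or has order at most $|J|/2\le|H_w|/4$. Tight cards have order $|H_w|/2$.
\item If $i\ge2$, it contains a transposition, whereas tight cards do not.
\end{itemize}

Now set
\[
u=\sum_{w\in\cW}(H_w+b_w^++b_w^-),\qquad v=\sum_{\lambda\in\cT}J_\lambda+\sum_{w\in\cW}Db_w^-.
\]
We have $v\le Du$ because each line of $\cT$ meets $\cW$. All groups involved have degree at most $h$, so they can be listed and compared by brute force.

If $\cW_1$ is a transversal, then by~\eqref{eq:swap} and Lemma~\ref{lem:cards},
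\[
p=\sum_{w\in\cW_1}(H_w+b_w^+)+\sum_{w\in\cW\setminus\cW_1}b_w^-
\]
is a solution. Conversely, let $p$ be a solution. Each $H_w$ with $w\in\cW$ has coefficient $1$ in $u$, hence $0$ or $1$ in $p$. For $\lambda\in\cT$, comparing the coefficients of $J_\lambda$ in $Dp=v$ shows that exactly one $w\in\lambda\cap\cW$ has coefficient $1$. These words form a transversal.
\end{proof}

\subsection{Encoding three-dimensional matching}

An instance of \textsc{3DM} consists of three disjoint classes of elements and a set of triples, each with one element from each class. The question is whether some of the triples cover every element exactly once. The problem is NP-complete even if each element lies in at most three triples \cite[Problem SP1]{GJ}. We consider only such instances, and we may assume that each element lies in at least one triple. Let $N$ be the total number of elements and triples.

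\begin{lemma}\label{lem:route}
From such an instance one can construct in polynomial time sets $\cW$ and $\cT$, with $r=O(\sqrt{\log N})$ and $|\cW|=O(Nr)$, such that every line of $\cT$ meets $\cW$, and a transversal exists if and only if the answer is yes.
\end{lemma}

\begin{proof}
Let $\ell=\lceil\sqrt{\log N}\rceil$ and $r=2\ell+3$. Call the zero letter \emph{blank}. Since $(2^r-1)^\ell\ge N$, we can give the elements and triples distinct \emph{names}, each a string of $\ell$ nonblank letters. For each element $\zeta$, assign distinct nonblank letters $q(\tau,\zeta)$ to the triples $\tau$ containing it. Divide each word into a \emph{control} block of length $3$, a \emph{source} block of length $\ell$, and a \emph{target} block of length $\ell$.

The \emph{root} of a triple $\tau$ is the word with the name of $\tau$ as its source and blanks elsewhere. For $i=1,2,3$, let $\zeta$ be the element of $\tau$ in class $i$. The \emph{wire} $(\tau,i)$ is the following path from the root, in which each step changes one letter.
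\begin{enumerate}[(1)]
\item Write $q(\tau,\zeta)$ in control position $i$.
\item Write the name of $\zeta$ in the target block, one letter at a time.
\item Blank the source block, one letter at a time.
\end{enumerate}
The wire has $2\ell+1$ steps, all in different positions. Let $\cW$ consist of all words on wires.

A word of $\cW$ other than a root determines its wire. The position of its nonblank control letter gives $i$. If its source is complete, this gives $\tau$. If its target is complete, the target and the control letter give $\tau$. At least one of the two blocks is complete.

Let $\cT$ consist of two kinds of lines. For each step of each wire, take the line through its two words. For each element $\zeta$, say in class $i$, take the line of words that have target $\zeta$, an arbitrary letter in control position $i$, and blanks elsewhere.

The line of a step meets $\cW$ only in the two words of that step. For a step of kind (1), the words on the line have source $\tau$, blank target, and blanks in the two other control positions, and only those two words of $\cW$ qualify. For a step of kind (2) or (3), the words on the line share the control block and a complete name. Those in $\cW$ therefore lie on the same wire. On a wire, words that are $j$ steps apart differ in $j$ positions, so the line contains no third one. Finally, the line of an element $\zeta$ meets $\cW$ exactly in the last words of the wires leading to $\zeta$, and these words are distinct.

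A subset of $\cW$ thus meets every step line once if and only if membership alternates along every wire. Wires have odd length. So such a subset amounts to a choice of triples: for a chosen triple, the three last words are in the subset and the root is not, and for the other triples the reverse holds. The element lines then require each element to lie in exactly one chosen triple.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Take an instance of \textsc{3DM} with $N$ large. Lemma~\ref{lem:route} and Proposition~\ref{prop:slack} turn it into an equivalent instance of \Deck{} with $h=O(\sqrt{\log N})$. Since $h!=N^{o(1)}$, this takes polynomial time, and $\|u\|\le N^2$. For any $a\ge h+5$, Proposition~\ref{prop:lift} gives an equivalent instance of \HomExtSym{} with $G=A_n$, $M=A_{n-1}$, and
\[
n=h+2a,\qquad m\le N^2n^h2^n.
\]

(a) Fix $c\ge1$ with $2^{2/c}\le1+\epsilon/2$, and take $a=\lceil c\log N\rceil$. Then $n^h=N^{o(1)}$ and $N\le2^{n/(2c)}$. So $m\le N^42^n\le(2+\epsilon)^n$. Also $m=N^{O(c)}$, so the reduction runs in polynomial time. Membership in NP follows from Proposition~\ref{prop:tools}(a).

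(b) There is a constant $c\ge1$ such that 3-SAT on $\nu$ variables reduces in polynomial time to our version of \textsc{3DM} with $N\le\nu^c$. Take $a=\lceil N^{1/(2c)}\rceil$. Then $N\le n^{2c}$, so $h=O(\sqrt{\log n})$, and
\[
m\le n^{4c+h}\,2^n\le2^{\,n+K(\log n)^{3/2}}
\]
for an absolute constant $K$. A polynomial-time algorithm for these instances would decide 3-SAT in time $2^{O(n)}=2^{O(\sqrt\nu)}$, contradicting ETH.
\end{proof}

\section{Background: permutation group algorithms}\label{sec:background}

The following facts are standard; see~\cite{Seress} and \cite[Sections 8 and 9]{Wuu}. The enumeration of cosets in (d) is due to Blaha and Luks~\cite{BL}, and a proof appears in \cite[Section 9]{Wuu}.

\begin{proposition}\label{prop:tools}
Let $W\le S_n$ be given. Each of the following tasks takes time $\poly(n,m)$.
\begin{enumerate}[(a)]
\item Test membership in $W$ and compute its order. Test whether given images of its generators define a homomorphism $W\to S_m$. If they do, evaluate it on a given element, and find the orbits and point stabilizers of this action.
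\item Given subgroups of $W$ of index at most $m$, construct their coset spaces and test their conjugacy in $W$.
\item Given two $W$-sets of size at most $m$, decide whether the first is isomorphic to a union of orbits of the second, and if so find an isomorphism.
\item Compute the centralizer in $S_m$ of a given subgroup. Given $W_1\le W_2\le S_m$, compute $\ind{W_2}{W_1}$, and produce each successive item in an enumeration of coset representatives.
\end{enumerate}
\end{proposition}

For (c), note that an isomorphism between two orbits is determined by the image of one point. One tries all images and matches isomorphic orbits greedily.

\end{document}
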